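\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Tors}{Tors}

\begin{document}

\title[Integral free loop space homology]
{The Integral Free Loop Space Homology of Highly Connected Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give closed formulas for the integral free loop space homology groups of all closed $(n-1)$-connected $2n$-manifolds, $n\geq 2$. When the intersection form has rank at least three there is $p$-torsion for every prime $p$, and there are elements of order $4$ exactly when the form is odd. The calculation extends to all $(n-1)$-connected manifolds of dimension at most $3n-2$ whose Betti numbers add up to more than four, with arbitrary torsion in their homology. We also obtain the Betti numbers in every characteristic and, for torsion-free manifolds, the Batalin-Vilkovisky operator over any ring.
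\end{abstract}

\maketitle

\section{Introduction}

Write $\mc LX$ for the space of maps from the circle to a space $X$. Rotation of loops gives rise to the \emph{BV-operator}
$$
\Delta\colon H_*(\mc LX)\longrightarrow H_{*+1}(\mc LX),
$$
which for a closed oriented manifold is part of the string topology structure of Chas and Sullivan~\cite{CS}. Homology has integer coefficients unless others are shown.

The groups $H_*(\mc LX)$ have long been known for spheres and projective spaces~\cite{Ziller}. For an $(n-1)$-connected $2n$-manifold $M$, Beben and Seeliger~\cite{BS} identified $H_*(\mc LM)$ with the homology of a three-term complex, assuming that $n\neq 2,4,8$, or that $n\neq 2$ and cup product squares vanish. They did not evaluate this homology. Berglund and B\"orjeson~\cite{BB} treated $(n-1)$-connected manifolds of dimension at most $3n-2$ over a field $\Bbbk$, assuming $\dim H_*(M;\Bbbk)>4$. They described the loop product and bracket, gave formulas for Betti numbers, and found $\Delta$ in characteristic zero.

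Our aim is to determine the integral groups themselves. Fix $n\geq 2$ and a closed oriented $(n-1)$-connected manifold $M$ of dimension $d\leq 3n-2$ that is not a homotopy sphere. Put
$$
e=d-2.
$$
Call $M$ \emph{odd} if $d$ is even and some class in $H^{d/2}(M;\F_2)$ has nonzero square, and \emph{even} otherwise. For $d=2n$ this is the parity of the intersection form.

Let $a_1,\ldots,a_m$ be a homogeneous basis of $A=\bigoplus_{0<i<d}H_i(M)/\Tors$, and write the reduced diagonal of $[M]$, modulo torsion, as $\sum(-1)^{|a_i|}c_{ij}\,a_i\otimes a_j$. The matrix $(c_{ij})$ is invertible by Poincar\'e duality. Let $V=\Z\{u_1,\ldots,u_m\}$ with $|u_i|=|a_i|-1$, let $T=T(V)$ be the tensor algebra, and set
$$
\chi=\sum_{i,j}c_{ij}u_iu_j,\qquad I=T\chi T,\qquad U=T/I.
$$
On the augmentation ideal $\bar T(Y)$ of any tensor algebra there is the rotation $\tau(xy)=(-1)^{|x||y|}yx$, for $x\in Y$ and $y\in T(Y)$. There is also the norm $N$, equal to $1+\tau+\cdots+\tau^{k-1}$ on $Y^{\otimes k}$. The element $\chi$ has degree $e$, and $\tau\chi=-\chi$ because the diagonal is cocommutative.

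With $K=\Z\{\kappa\}$ and $|\kappa|=d$, the complex of~\cite{BS} is, up to sign,
\begin{equation}\label{EComplex}
0\longrightarrow K\otimes U\stackrel{\delta_2}{\longrightarrow}A\otimes U
\stackrel{\delta_1}{\longrightarrow}U\longrightarrow 0,
\end{equation}
$$
\delta_1(a_i\otimes y)=[u_i,y],\qquad
\delta_2(\kappa\otimes y)=\sum_{i,j}c_{ij}\,a_i\otimes[u_j,y],
$$
where brackets are graded commutators. As in~\cite{BS}, we write $\mc Q=\coker\delta_1$, $\mc W=\ker\delta_1/\im\delta_2$ and $\mc Z=\ker\delta_2$.

The answer has two ingredients. The first is numerical. Define integers $\lambda_i$ by
$$
1-\sum_{i=1}^m z^{|u_i|}+z^e=\prod_{i\geq 1}(1-z^i)^{\lambda_i},
$$
and for $q\geq 1$ put
\begin{equation}\label{Efg}
f_q=\sum_{\substack{i\mid q\\ q-i\text{ even}}}\lambda_i,\qquad
g_q=\sum_{\substack{i\mid q\\ q-i\text{ odd}}}\lambda_i,\qquad
b_q=f_q+f_{q-1}+\varepsilon_q.
\end{equation}
Here $f_0=0$ and $\sum\varepsilon_qz^q=z^e(1+z)^2$.

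The second ingredient is zero when $H_*(M)$ is torsion-free. Let $P$ be a finite complex of free abelian groups, in positive degrees, with $H_i(P)\cong\Tors H_{i+1}(M)$. Let $\mc T_*$ be the homology of the mapping cone of $1-\tau$ on $\bar T(P\otimes U)$. This is the reduced free loop space homology of a wedge of Moore spaces (compare~\cite{CC}), and it is finite in each degree. Set
$$
G_q=\Z^{b_q}\oplus(\Z/2)^{g_q}\oplus\mc T_q.
$$

\begin{theorem}\label{TMain}
Suppose $m\geq 3$ and $q\geq 1$. Then $H_q(\mc LM)\cong G_q$, with the following exceptions.
\begin{enumerate}
\item If $q=p^\ell e$ with $p$ prime and $\ell\geq 1$, and either $p$ is odd or $M$ is even, then $H_q(\mc LM)\cong G_q\oplus\Z/p$.
\item If $q=2^\ell e$ with $\ell\geq 1$ and $M$ is odd, then $H_q(\mc LM)$ is obtained from $G_q$ by replacing one summand $\Z/2$ with $\Z/4$.
\item We have $G_e\cong H_e(\mc L(M-*))$, and $H_e(\mc LM)$ is the quotient of this group by the class of the adjoint of the attaching map of the top cell. This class has order at most $2$. It generates a summand $\Z/2$ if $M$ is odd, and it is zero if $M$ is even and $H_*(M)$ has no $2$-torsion.
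\end{enumerate}
\end{theorem}

Thus $\mc LM$ has $p$-torsion for every prime $p$, even when $M$ and $\Omega M$ have none. The condition $m\geq 3$ says precisely that the hypothesis of~\cite{BB} holds over every field.

When $d=2n$ we have $\mc T=0$, and $\lambda_i=0$ unless $n-1$ divides $i$. Taking logarithms and using M\"obius inversion gives
$$
\lambda_{k(n-1)}=\frac1k\sum_{i\mid k}\mu(k/i)(\alpha^i+\alpha^{-i}),
\qquad\text{where }\alpha+\alpha^{-1}=m.
$$
For example, if $M$ is the connected sum of three copies of $\mathbb{CP}^2$, then $H_q(\mc LM)$ for $q=1,\ldots,6$ is
\begin{gather*}
\Z^3,\qquad \Z^6\oplus(\Z/2)^2,\qquad \Z^{12},\qquad
\Z^{21}\oplus(\Z/2)^2\oplus\Z/4,\\
\Z^{39},\qquad \Z^{79}\oplus(\Z/2)^8\oplus\Z/3.
\end{gather*}
The next statement completes the calculation for $2n$-manifolds.

\begin{theorem}\label{TSmall}
Suppose $d=2n$.
\begin{enumerate}
\item If $m=2$ and $M$ is even, then $H_*(\mc LM)\cong H_*(\mc LS^n\times\mc LS^n)$.
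\item If $m=2$ and $M$ is odd, then $\mc LM$ has the same Betti numbers as $\mc LS^n\times\mc LS^n$. Its torsion consists of one $\Z/2$ in each positive degree divisible by $2n-2$.
\item If $m=1$, then $n\in\{2,4,8\}$, and $H_*(\mc LM)$ is the free loop space homology of the projective plane of dimension $2n$.
\end{enumerate}
For fixed $n$, the graded group $H_*(\mc LM)$ determines, and is determined by, the rank and the parity of the intersection form.
\end{theorem}

Over a single field, we only need a hypothesis on the homology over that field.

\begin{theorem}\label{TField}
Let $\Bbbk$ be a field of characteristic $p\geq 0$ with $\dim H_*(M;\Bbbk)>4$, and form $f_q$ and $g_q$ from the Betti numbers of $M$ over $\Bbbk$. Put $h_q=f_q+g_q$ if $p=2$, and $h_q=f_q$ otherwise. The Poincar\'e series of $H_*(\mc LM;\Bbbk)$ is
$$
1+(1+z)\Bigl(z^{d-1}+\Theta(z)+\sum_{q\geq 1}h_qz^q\Bigr),
$$
where $\Theta=z^e$ if $p=0$, $\Theta=0$ if $p=2$ and $M$ is odd, and $\Theta=\sum_{\ell\geq 0}z^{p^\ell e}$ in all other cases.
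\end{theorem}

The BV-operator was described in~\cite{BS} rationally and up to abelianization, for odd $n>3$. To state the full answer, regard $A\otimes U$ as a quotient of $\bar T$ through $u_iy\mapsto a_i\otimes y$.

\begin{theorem}\label{TBV}
Suppose $H_*(M)$ is torsion-free and $m\geq 2$. Let $R$ be a commutative ring, and form~(\ref{EComplex}) over $R$. There is an isomorphism
$$
H_*(\mc LM;R)\cong\mc Q\oplus\mc W\oplus\mc Z
$$
under which $\Delta$ acts as follows. It kills $1\in\mc Q$ and all of $\mc Z$. It sends the class of $y\in\bar T$ in $\mc Q$ to the class of $Ny$ in $\mc W$. Every class in $\mc W$ has a representative $\xi\in\bar T$ with $(1-\tau)\xi=\chi y$ for some $y\in T$, and $\Delta$ sends this class to $\kappa\otimes y$.
\end{theorem}

The decomposition fails for $m=1$, where $U$ has finite rank. On the other hand, Theorems~\ref{TMain}, \ref{TField} and~\ref{TBV} hold without the bound $d\leq 3n-2$ for connected sums of products of two simply connected spheres, as explained in Section~\ref{SBased}.

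The closest earlier work on the algebra behind Theorem~\ref{TMain} is the following. When every $u_i$ has even degree, $U$ is a preprojective algebra, and $\mc Q$ was computed by Schedler~\cite{Schedler} in his proof of a conjecture of Hesselholt and Rains. So for $d=2n$ with $n$ odd, Theorem~\ref{TMain} can be assembled from~\cite{BS,BB,Schedler}. Our classes $\rho_\ell$ are graded versions of the Hesselholt-Rains classes, and the relation between them through $p$th powers appears in~\cite{Schedler}. Hilbert series in characteristic zero are studied in~\cite{BB,EG,Lofwall}, and we claim no novelty for that case of Theorem~\ref{TField}. The use of the free subalgebra $\Z\oplus\chi T$ is due to L\"ofwall~\cite{Lofwall}, building on Anick~\cite{Anick}.

What is added here is the integral calculation in the presence of odd degree generators, of odd forms, and of torsion in $H_*(M)$. In place of the explicit bases of~\cite{Schedler} we use a descent along the $p$th power map (Lemma~\ref{LDescent}). We do not compute the loop product, and for manifolds with torsion and $m\leq 2$ we obtain only Theorem~\ref{TField}.

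\section{Some Lemmas on Cyclic Words}

Let $R$ be a commutative ring, and $Y$ a free graded $R$-module, concentrated in positive degrees and of finite rank in each. Fix a homogeneous basis, whose elements we call letters. Put $T(Y)_\natural=\bar T(Y)/\im(1-\tau)$, and write $[x]$ for the class of $x$. The norm factors through $T(Y)_\natural$.

For $x\in Y^{\otimes k}$ and $y\in T(Y)$ let
$$
\pair xy=(1+\tau+\cdots+\tau^{k-1})(xy),
$$
which is zero if $k=0$, and extend bilinearly. Then $Nx=\pair x1$, and
\begin{equation}\label{EPair}
(1-\tau)\pair xy=[x,y],\qquad
\pair{xx'}{y}=\pair{x}{x'y}+(-1)^{|x||x'y|}\pair{x'}{yx}.
\end{equation}
In particular $\im(1-\tau)$ is the span of the graded commutators. A map of graded algebras $\gamma\colon T(Y)\to T(Y')$ therefore induces a map $\gamma_\natural$. It also induces $\gamma_1\colon\bar T(Y)\to\bar T(Y')$, given by $\gamma_1(xy)=\pair{\gamma x}{\gamma y}$ for $x\in Y$. By~(\ref{EPair}),
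\begin{equation}\label{ENatural}
(1-\tau)\gamma_1=\gamma(1-\tau),\qquad \gamma_1N=N\gamma_\natural.
\end{equation}

Each nonempty word is uniquely a power $v^j$ of a primitive word $v$, that is, of a word that is not a proper power. Rotating $v^j$ through the length of $v$ multiplies it by $(-1)^{|v|(j-1)}$. Hence $T(Y)_\natural$ is a direct sum of cyclic modules, one for each cyclic word $[v^j]$. The summand is $R/2$ if $|v|$ is odd and $j$ is even. Otherwise it is $R$, and then $N(v^j)$ is $j$ times a signed sum of the distinct rotations of $v^j$.

Let $Y(z)$ be the Hilbert series of $Y$, and $\lambda_i(Y)$ the number of primitive cyclic words of degree $i$. Unique factorization into Lyndon words gives $1-Y(z)=\prod(1-z^i)^{\lambda_i(Y)}$. If $f_q(Y)$ and $g_q(Y)$ are formed from these exponents as in~(\ref{Efg}), then
\begin{equation}\label{ECount}
T(Y)_{\natural,q}\cong R^{f_q(Y)}\oplus(R/2)^{g_q(Y)}.
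\end{equation}

The following lemma is standard.

\begin{lemma}\label{LFrob}
Over $\F_p$, the formula $F[x]=[x^p]$ for homogeneous $x$ defines an injective linear endomorphism of $T(Y)_\natural$. It is natural for maps of graded algebras, and $\im F=\ker N$. Over $\Q$, the norm is injective on $T(Y)_\natural$.
\end{lemma}

\begin{proof}
If $|x|=|y|$, the mixed terms of $(x+y)^p$ fall into free orbits of the cyclic group of order $p$, and rotation introduces no sign in $\F_p$. So $x\mapsto[x^p]$ is additive. It kills commutators, since $[(xy)^p]=(-1)^{|x||y|}[(yx)^p]$. Now $F$ sends the basis element $[v^j]$ to the basis element $[v^{pj}]$. These are exactly the basis elements killed by $N$, and the others have linearly independent norms. Over $\Q$ no basis element is killed.
\end{proof}

\begin{lemma}\label{LOdd}
Let $R=\Z_{(2)}$.
\begin{enumerate}
\item If $q=2^aq'$ with $q'$ odd and $a\geq 1$, then reduction modulo $2$ maps the torsion of $T(Y)_{\natural,q}$ isomorphically onto the degree $q$ part of $\im F^a$.
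\item Let $j=2^\ell\geq 2$, and let $x,y$ be odd elements of a $\Z/2$-graded $R$-algebra. Modulo graded commutators, $2x^j\equiv 0$ and $(x+y)^j\equiv x^j+y^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both groups in (i) have as a basis the cyclic words $[v^j]$ of degree $q$ with $|v|$ odd. In (ii) we have $2x^j=[x,x^{j-1}]$. For additivity we may work in the free algebra on $x$ and $y$ of degree $1$. There $[(x+y)^j]-[x^j]-[y^j]$ is torsion and vanishes modulo $2$, so it is zero by (i).
\end{proof}

Finally we recall the small Hochschild complex of an augmented differential graded algebra (dga) of the form $\mc A=(T(Y),\partial)$. Let $\mc C(\mc A)=\mc A\oplus s\bar{\mc A}$, where $s$ raises degree by one. For $x\in Y$ and $y\in\mc A$ put
\begin{gather*}
Dy=\partial y,\qquad
Ds(xy)=[x,y]-s\pair{\partial x}{y}-(-1)^{|x|}s(x\,\partial y),\\
By=s\pair y1,\qquad Bs(xy)=0.
\end{gather*}
Thus $(\mc C(\mc A),D)$ is the direct sum of $R$ and a mapping cone $\bar{\mc C}(\mc A)$ of $1-\tau$. A dga map $\gamma$ induces the chain map $\gamma\oplus s\gamma_1$. The homology of $\mc C(\mc A)$ is naturally the Hochschild homology of $\mc A$, and $B$ induces Connes' operator; see~\cite{Vigue} and~\cite[\S5.3]{Loday}.

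\section{Chains on the Based Loop Space}\label{SBased}

\begin{proposition}\label{PModel}
There is a dga $\tilde{\mc A}=(T(\tilde V\oplus\Z t),\partial)$ with the following properties. The module $\tilde V$ is a finite free subcomplex with $H_i(\tilde V)\cong\tilde H_{i+1}(M-*)$, the generator $t$ has degree $e+1$, and $\tilde\chi=\partial t$ lies in $\tilde V\otimes\tilde V$. Moreover:
\begin{enumerate}
\item $H_*(\mc LM;R)\cong H_*(\mc C(\tilde{\mc A})\otimes R)$, with $\Delta$ corresponding to $B$. The same holds for $M-*$ and $T(\tilde V)$.
\item Over any field, the homology class of $\tilde\chi$ is the desuspension of the reduced diagonal of $[M]$.
\item $\mc C(\tilde{\mc A})$ contains a cycle $st+sh+h'$ with $h,h'\in\tilde V\otimes\tilde V$. In particular $(1+\tau)\tilde\chi=-\partial h$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Poincar\'e duality, $M-*$ is equivalent to a complex whose positive dimensional cells lie in dimensions $n$ to $d-n$, and $M$ is obtained by attaching a $d$-cell. The Adams-Hilton model~\cite{AH} is a tensor algebra quasi-isomorphic to $C_*(\Omega M)$, with a generator of degree $i-1$ for each $i$-cell. The boundary of a generator represents the adjoint of the attaching map. The generators other than $t$ lie in degrees $n-1$ to $d-n-1\leq 2n-3$, so their boundaries are linear. Since $d-n-1<e<3(n-1)$, the boundary of $t$ is quadratic.

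Part (i) follows from the theorem of Goodwillie~\cite{Goodwillie} and Burghelea-Fiedorowicz~\cite{BF}: for connected $X$, the Hochschild homology of $C_*(\Omega X;R)$ is $H_*(\mc LX;R)$, and Connes' operator corresponds to $\Delta$.

Next, $\tilde{\mc A}$ is the cobar construction on a coalgebra $\Z\oplus s\tilde V\oplus\Z st$, in which the reduced diagonal of $st$ is the suspension of $\tilde\chi$. The bar construction on $C_*(\Omega M)$ is quasi-isomorphic to $C_*(M)$ as a coalgebra~\cite{FHT}. This gives (ii), after changing the sign of $t$ if necessary.

The projection $\mc C(\tilde{\mc A})\to\Z\oplus s\tilde V\oplus\Z st$ is the passage to trivial coefficients in Hochschild homology, and it corresponds to evaluation $\mc LM\to M$. Evaluation has a section, so some cycle projects to $st$. Give $\tilde V$ weight $1$ and $t$ weight $2$. Since $D$ preserves weight, the weight $2$ part of this cycle proves (iii).
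\end{proof}

The bound $d\leq 3n-2$ is used only to obtain a model of this shape. The product $S^a\times S^b$ with $a,b\geq 2$ also has one, since its top cell is attached by a Whitehead product. For a connected sum of manifolds with such models, one takes the direct sum of the complexes $\tilde V$ and adds the elements $\tilde\chi$. This justifies the extension mentioned in the introduction.

A quasi-isomorphism from $\tilde V\otimes R$ to another finite free complex induces a quasi-isomorphism of the resulting dgas, as one sees by filtering by the number of letters $t$. So we may discard acyclic summands of $\tilde V\otimes R$. In particular, if $H_*(M)$ is torsion-free, then by (ii) we may replace $\tilde{\mc A}$ with
$$
\mc A=(T(V\oplus Rt),\partial),\qquad \partial V=0,\quad\partial t=\chi.
$$
The same is true for arbitrary $M$ over a field, with $V$ and $\chi$ defined from homology over that field. The algebra below uses only that $\chi$ is homogeneous, that $(c_{ij})$ is invertible, and that $\tau\chi=-\chi$. The last property gives
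\begin{equation}\label{EChi}
\pair{\chi}{y}=\sum_{i,j}c_{ij}\,u_i[u_j,y].
\end{equation}

Parts (i) and (ii) of the next proposition express that $\chi$ is strongly free~\cite{Anick}. The case $j=0$ of (iii) is contained in~\cite{BB}.

\begin{proposition}\label{PFree}
Let $m\geq 2$, and let $R$ be a field, $\Z$ or $\Z_{(p)}$.
\begin{enumerate}
\item $U$ is $R$-free, with Hilbert series $(1-V(z)+z^e)^{-1}$. Let $\sigma\colon U\to T$ be a graded linear section. The maps
$$
U^{\otimes(k+1)}\to T,\qquad
y_0\otimes\cdots\otimes y_k\mapsto
\sigma(y_0)\chi\sigma(y_1)\cdots\chi\sigma(y_k)
$$
give an isomorphism $\bigoplus_{k\geq j}U^{\otimes(k+1)}\cong I^j$ for each $j\geq 0$, where $I^0=T$.
\item The projection $\mc A\to U$ is a quasi-isomorphism.
\item Suppose $R$ is a field and $m\geq 3$. If $y\in I^j$ is homogeneous of positive degree and $[V,y]\subseteq I^{j+1}$, then $y\in I^{j+1}$.
\end{enumerate}
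\end{proposition}

\begin{proof}
First let $R$ be an algebraically closed field. There is a homogeneous basis of $V$ with $c_{11}=0$: take $|u_1|\neq e/2$ if this is possible, and otherwise use that a quadratic form in two or more variables has a nontrivial zero. After renumbering, $c_{12}\neq 0$. The leading word of $\chi$ in the lexicographic order with $u_1>u_2>\cdots$ is then $u_1u_2$.

Call a word normal if it does not contain $u_1u_2$. Every word is uniquely of the form $v_0(u_1u_2)v_1\cdots(u_1u_2)v_k$ with the $v_i$ normal. By triangularity, the products $v_0\chi v_1\cdots\chi v_k$ form a basis of $T$, and those with $k\geq j$ span $I^j$. So the normal words form a basis of $U$, and the canonical map $U^{\otimes(j+1)}\to I^j/I^{j+1}$ is an isomorphism. The latter statement descends to all fields and proves (i) for them. The Hilbert series does not depend on the field, so over $\Z$ or $\Z_{(p)}$ the algebra $U$ is free, and (i) follows by reduction modulo primes.

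By (i), $\mc A\cong\bigoplus_k U\otimes(R\{t,\chi\}\otimes U)^{\otimes k}$ as a complex. Since $R\{t,\chi\}$ is contractible, (ii) follows.

For (iii) we may again use normal words. Multiplication by $u_3$ on either side preserves them. Let $j=0$, and write the image of $y$ in $U$ in normal words. Then $u_3y=\pm yu_3$ holds in $T$. Hence the set of words occurring in $y$ is closed under rotation, and each of them begins with $u_3$. So $y$ is a multiple of some $u_3^k$ with $k>0$. Since $u_1u_3^k$ and $u_3^ku_1$ are distinct normal words, this multiple is zero.

Let $j\geq 1$, and suppose $y$ is nonzero in $I^j/I^{j+1}\cong U^{\otimes(j+1)}$. Left multiplication by $u_3$ increases the greatest word length that occurs in the first tensor factor, while right multiplication does not. So $[u_3,y]\notin I^{j+1}$.
\end{proof}

\begin{proposition}\label{PKoszul}
Let $m\geq 2$. Over any commutative ring, the assignments
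$$
y\mapsto\bar y,\qquad s(u_iy)\mapsto a_i\otimes\bar y,\qquad
s(ty)\mapsto-\kappa\otimes\bar y,
$$
where $\bar y$ is the image of $y\in\mc A$ in $U$, define a quasi-isomorphism from $\mc C(\mc A)$ to~(\ref{EComplex}). Every class in $\mc W$ is represented by a cycle
\begin{equation}\label{ECycle}
s\xi-ty,\qquad\text{with }\xi\in\bar T,\quad y\in T,\quad(1-\tau)\xi=\chi y.
\end{equation}
\end{proposition}

\begin{proof}
It is a chain map by~(\ref{EChi}). By Proposition~\ref{PFree}(ii), it is a quasi-isomorphism on each quotient of the filtration $\mc A\subset\mc A\oplus s(V\mc A)\subset\mc C(\mc A)$. Both complexes are free, so this persists under change of coefficients.

Represent a class in $\mc W$ by some $\xi\in\bar T$. Then $(1-\tau)\xi=\sum x_k\chi y_k$ with $x_k,y_k\in T$. Subtract from $\xi$ the element $\sum\pair{x_k}{\chi y_k}$. It lies in $VI$, so the image of $\xi$ in $A\otimes U$ is unchanged, and by~(\ref{EPair}) we now have $(1-\tau)\xi\in\chi T$.
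\end{proof}

\section{Cyclic Words Modulo the Relation}

Throughout this section $m\geq 3$, and $R$ is a field or $\Z_{(p)}$. We first dispose of $\mc W$ and $\mc Z$.

\begin{proposition}\label{PWZ}
We have $\mc Z=R\{\kappa\}$ and $\mc W_1=0$. For $q\geq 1$, the module $\mc W_{q+1}$ is free. Its rank equals that of $\mc Q_q$ if $q\neq e$, and exceeds it by one if $q=e$.
\end{proposition}

\begin{proof}
By Proposition~\ref{PFree}(iii), $\delta_2$ is injective on $K\otimes U_{>0}$ over every field. Hence $\mc Z=R\{\kappa\}$, and $\coker\delta_2$ is free. So is its submodule $\mc W$. The alternating sum of the ranks of $\mc Q_q$, $\mc W_{q+1}$ and $\mc Z_{q+2}$ is the coefficient of $z^q$ in $(1-V(z)+z^e)U(z)=1$.
\end{proof}

By Proposition~\ref{PFree}(i), the subalgebra $S=R\oplus\chi T$ of $T$ is the tensor algebra on $E=\chi\sigma(U)$. We take $\chi$ as one of its letters; it spans $E$ in the lowest degree $e$. On $\bar S$, the symbols $\tau$ and $N$ refer to the letters of $S$. The inclusion $\gamma\colon S\to T$ induces
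$$
\phi=\gamma_\natural\colon S_\natural\to T_\natural,\qquad
\psi=\gamma_1\colon\bar S\to\bar T.
$$
Since $[x\chi y]=\pm[\chi yx]$, we have $\mc Q_{>0}=\coker\phi$. Also $1-E(z)=(1-V(z))/(1-V(z)+z^e)$, so
\begin{equation}\label{EDifference}
f_q=f_q(V)-f_q(E),\qquad g_q=g_q(V)-g_q(E).
\end{equation}

\begin{lemma}\label{LPsi}
If $y\in I^j$, then $\psi(\chi y)\equiv\pair{\chi}{y}$ modulo $VI^{j+1}$. Over a field, $\psi$ is injective in every degree other than $e$.
\end{lemma}

\begin{proof}
We may assume $y=vx$ with $v\in\sigma(U)$, $x\in E^{\otimes k}$ and $k\geq j$. By~(\ref{EPair}),
$$
\psi(\chi y)=\pair{\chi v}{x}=\pair{\chi}{y}\pm\pair{v}{x\chi}.
$$
Each term of $\pair{v}{x\chi}$ is a letter of $v$ followed by an element having $x\chi\in I^{j+1}$ as a factor. This proves the congruence.

Now let $R$ be a field, and suppose $\psi(\chi y)=0$ with $y\neq 0$ homogeneous of positive degree. Choose $j$ maximal with $y\in I^j$. The congruence, equation~(\ref{EChi}) and the invertibility of $(c_{ij})$ give $[V,y]\subseteq I^{j+1}$. This contradicts Proposition~\ref{PFree}(iii).
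\end{proof}

\begin{lemma}\label{LDescent}
Over $\Q$, the kernel of $\phi$ is spanned by $[\chi]$. Over $\F_p$, the following hold for homogeneous $\xi\in S_\natural$.
\begin{enumerate}
\item If $|\xi|\neq e$ and $\phi\xi=F\eta$, then $\xi=F\xi'$ with $\phi\xi'=\eta$.
\item If $\phi\xi\in\im F^a$, then either $\xi\in\im F^a$, or $\xi$ is a multiple of some $[\chi^{p^\ell}]$ with $\ell\geq 0$.
\item If $\phi[\chi]=0$, then $\ker\phi$ is spanned by the $[\chi^{p^\ell}]$, $\ell\geq 0$. Otherwise $\phi$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we have $\psi N\xi=N\phi\xi=0$, so $N\xi=0$ by Lemma~\ref{LPsi}. By Lemma~\ref{LFrob}, $\xi=F\xi'$, and $F\phi\xi'=F\eta$ gives $\phi\xi'=\eta$. Applying (i) repeatedly, we either descend $a$ times or reach degree $e$, where $S_\natural$ is spanned by $[\chi]$. This proves (ii). For (iii), take $a$ large in (ii), and note that $\phi[\chi^{p^\ell}]=F^\ell\phi[\chi]$.

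Over $\Q$, the map $N\phi=\psi N$ is injective outside degree $e$, and $2\phi[\chi]=[(1+\tau)\chi]=0$.
\end{proof}

For the rest of the section $R=\Z_{(p)}$. If $p=2$, let $w$ be the sum of those $u_i$ for which $c_{ii}$ is odd. If $p$ is odd, let $w=0$. A coefficient $c_{ii}$ can be nonzero only if $|u_i|=e/2$ is odd, and then $2u_i^2=[u_i,u_i]$. So we can write
\begin{equation}\label{EWu}
\chi=w^2+\sum_k[x_k,y_k]
\end{equation}
with homogeneous $x_k,y_k\in V$. The classes $[w^{2j}]$ are killed by $2$.

\begin{lemma}\label{LRho}
Suppose $(p-1)e$ is even. For each $\ell\geq 1$ there is a class $\rho_\ell\in T_\natural$ with
$$
\phi[\chi^{p^\ell}]=[w^{2p^\ell}]+p\rho_\ell,
$$
whose reduction modulo $p$ does not lie in $\im\phi+\im F^\ell$.
\end{lemma}

\begin{proof}
Put $j=p^\ell$. By~(\ref{EWu}), $\chi$ is the sum of the terms $w^2$, $x_ky_k$ and $-(-1)^{|x_k||y_k|}y_kx_k$. Expand $\chi^j$ into sequences of $j$ such terms. The cyclic group of order $j$ permutes the sequences, and since $(p-1)e$ is even, all members of an orbit have the same class in $T_\natural$.

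One constant sequence gives $[w^{2j}]$. The two constant sequences with index $k$ cancel, unless $p=2$ and $|y_k|$ is even, in which case they give $2[(x_ky_k)^j]$. Every other orbit has size divisible by $p$. Define $\rho_\ell$ by dividing all these multiplicities by $p$. Orbits of size greater than $p$ do not contribute modulo $p$, so
$$
\rho_\ell\equiv\sum_v[v^{p^{\ell-1}}]\pmod p.
$$
Here $v$ runs over the products of nonconstant sequences of length $p$, one from each orbit, together with the elements $(x_ky_k)^2$ with $|y_k|$ even when $p=2$. Hence $\rho_\ell\equiv F^{\ell-1}\rho_1$.

In $\bar S$ we have $N[\chi^p]=p\chi^p$, and $N$ kills the torsion class $[w^{2p}]$. So $pN\rho_1=p\psi(\chi^p)$, and therefore $N\rho_1=\psi(\chi^p)$.

Now work modulo $p$, and suppose $\rho_\ell=\phi\xi+F^\ell\eta$. Applying Lemma~\ref{LDescent}(i) $\ell-1$ times gives $\rho_1=\phi\xi'+F\eta$. Taking norms, we get $\psi(\chi^p)=\psi N\xi'$, so $\chi^p=N\xi'$ by Lemma~\ref{LPsi}. This is impossible, because modulo $p$ the $p$th power of a letter has coefficient zero in every norm.
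\end{proof}

Let $S'_q\subseteq S_{\natural,q}$ be the summand spanned by the cyclic words other than the $[\chi^{p^\ell}]$, $\ell\geq 0$, and put $J_q=T_{\natural,q}/\phi(S'_q)$. Then $\mc Q_q=J_q$ unless $q=p^\ell e$, in which case $\mc Q_q$ is the quotient of $J_q$ by $\phi[\chi^{p^\ell}]$.

\begin{proposition}\label{PQ}
The map $\phi\colon S'_q\to T_{\natural,q}$ is split injective for every $q\geq 1$. Moreover:
\begin{enumerate}
\item If $q$ is not of the form $p^\ell e$ with $\ell\geq 0$, then $\mc Q_q=J_q\cong R^{f_q}\oplus(R/2)^{g_q}$.
\item $J_e=T_{\natural,e}\cong R^{f_e+1}\oplus(R/2)^{g_e}$, and $\phi[\chi]=[w^2]$.
\item If $q=p^\ell e$ with $\ell\geq 1$ and $(p-1)e$ even, then $J_q\cong R\{\rho_\ell\}\oplus R^{f_q}\oplus(R/2)^{g_q}$. If $w\neq 0$, then $[w^{2p^\ell}]$ is nonzero in $J_q$.
\item If $p=2$, $e$ is odd and $q=2^\ell e$ with $\ell\geq 1$, then $\phi[\chi^{2^\ell}]=0$ and $\mc Q_q=J_q\cong R^{f_q}\oplus(R/2)^{g_q+1}$.
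\end{enumerate}
In degrees $q\neq e$, the map $\phi$ is injective except in case (iv), where its kernel is $\{0,[\chi^{2^\ell}]\}$.
\end{proposition}

\begin{proof}
Consider a map of finitely generated $R$-modules whose torsion is killed by $p$. If it is injective on torsion, and injective modulo $p$ on the torsion-free quotients, then it is split injective. Indeed, it is triangular with split injective diagonal blocks.

The torsion of $S'_q$ embeds in $S'_q/p$, on which $\phi$ is injective by Lemma~\ref{LDescent}(iii). For both $S$ and $T$, the reduction modulo $p$ of the torsion in degree $q$ is the degree $q$ part of $\im F^a$. Here $a$ is as in Lemma~\ref{LOdd}(i) if $p=2$ and $q$ is even, and $a$ is any sufficiently large integer otherwise. So Lemma~\ref{LDescent}(ii) verifies the second condition, and $\phi$ is split injective on $S'_q$.

In case (iii) we have $a>\ell$. By Lemma~\ref{LRho}, the same criterion then applies to $(\phi,\rho_\ell)\colon S'_q\oplus R\to T_{\natural,q}$. If $w\neq 0$, then modulo $2$ we have $\phi[\chi]=F[w]\neq 0$, so $\phi$ is injective modulo $2$. Hence $[w^{2p^\ell}]\equiv\phi[\chi^{p^\ell}]$ is nonzero in $J_q/2$.

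In case (iv) we have $w=0$. So $\phi[\chi^{2^\ell}]$ is a torsion class that vanishes modulo $2$, and it is zero by Lemma~\ref{LOdd}(i).

The summand of $S_{\natural,q}$ omitted from $S'_q$ is $R$ in cases (ii) and (iii), and $R/2$ in case (iv). The isomorphism types now follow from~(\ref{ECount}) and~(\ref{EDifference}). The last statement follows because $\phi[\chi^{p^\ell}]$ has infinite order in $J_q$ in case (iii).
\end{proof}

\section{Proof of Theorem~\ref{TMain}}

The groups involved are finitely generated, so we fix a prime $p$ and work over $R=\Z_{(p)}$, suppressing the localization from the notation. After discarding acyclic summands, we have
$$
\tilde V=V\oplus P=\bigoplus_\alpha P_\alpha.
$$
Each $P_\alpha$ is either spanned by a single cycle $x_\alpha$, one of the $u_i$, or is a summand of $P$ with basis $x_\alpha,y_\alpha$, where $\partial y_\alpha=p^{r_\alpha}x_\alpha$ and $r_\alpha\geq 1$. Put $\tilde T=T(\tilde V)$. By Proposition~\ref{PModel}(ii) over $\Q$, killing $P$ sends $\tilde\chi$ to $\chi$. This gives a surjection
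$$
\pi\colon\mc C(\tilde{\mc A})\longrightarrow\mc C(\mc A).
$$
The next three lemmas control the effect of $P$.

\begin{lemma}\label{LKernel}
The dga map $T(P\otimes U)\to\tilde{\mc A}$ given by $x\otimes y\mapsto x\sigma(y)$ induces an isomorphism $\mc T_*\cong H_*(\ker\pi)$.
\end{lemma}

\begin{proof}
Filter by the number of letters from $P$. The filtration is finite in each degree, and passing to the associated graded complex replaces $\tilde\chi$ with $\chi$. So we may assume $\tilde\chi=\chi$. The map in question then factors as
$$
\bar{\mc C}(T(P\otimes U))\longrightarrow
\bar{\mc C}(T(P\otimes\mc A))\longrightarrow\ker\pi.
$$
The first arrow is a quasi-isomorphism because $\sigma\colon U\to\mc A$ is a chain homotopy equivalence.

The second is a map between mapping cones of $1-\tau$, so it suffices to see that it is bijective on the cokernel and on the kernel of $1-\tau$. A cyclic word containing a letter of $P$ can be cut in front of each such letter. This identifies it with a cyclic word in the basis of $P\otimes\mc A$, and primitive words correspond to primitive words. The claim about cokernels follows. The kernel has as a basis the elements $\frac1jN(v^j)$, one for each cyclic word $[v^j]$ of infinite order. These bases correspond by~(\ref{ENatural}).
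\end{proof}

\begin{lemma}\label{LWu}
There is a cycle $\tilde w\in\tilde V$, projecting to $w$, such that $\tilde\chi^{p^\ell}-\tilde w^{2p^\ell}$ is divisible by $p$ in $H_*(\mc C(\tilde T))$ for all $\ell\geq 0$. If $p=2$ and $M$ is odd, then $\tilde w$ has odd degree and is nonzero modulo $2$. Otherwise $\tilde w=0$.
\end{lemma}

\begin{proof}
Modulo $p$ the differential of $\tilde V$ vanishes, and $\tilde\chi$ is the desuspended diagonal. For odd $p$ take $\tilde w=0$. For $p=2$ let $\tilde w$ be the sum of the letters $v$ for which $v^2$ has an odd coefficient in $\tilde\chi$. Such letters exist exactly when $M$ is odd. None of them is a $y_\alpha$, since the component of $\tilde\chi$ in $P_\alpha\otimes P_\alpha$ is a cycle. Their degree $d/2-1$ is odd, because for odd $d/2$ every $x\in H^{d/2}(M;\F_2)$ has $x^2=Sq^1Sq^{d/2-1}x=0$ by orientability.

In both cases $[\tilde\chi]=[\tilde w^2]$ in $\tilde T_\natural/p$. Applying $F^\ell$ shows that the cycle $\tilde\chi^{p^\ell}-\tilde w^{2p^\ell}$ is a boundary in $\mc C(\tilde T)/p$. Its homology class is therefore divisible by $p$.
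\end{proof}

Note that $Ds(\tilde w^{2j})=2\tilde w^{2j}$, so the homology class of $\tilde w^{2j}$ is killed by $2$.

\begin{lemma}\label{LVanish}
If $p=2$, $e$ is odd and $j=2^\ell\geq 2$, then $\tilde\chi^j$ is a boundary in $\mc C(\tilde T)$.
\end{lemma}

\begin{proof}
For $a\in H_e(\tilde V\otimes\tilde V)$, let $\Phi(a)$ be the class of $a^j$ in $H_*(\tilde V^{\otimes 2j})/\im(1-\tau)$. It is enough to show that $\Phi(\tilde\chi)=0$. By Lemma~\ref{LOdd}(ii), applied to the algebra $H_*(\tilde T)$, the map $\Phi$ is additive and $2\Phi=0$. By Proposition~\ref{PModel}(iii), $\tau\tilde\chi=-\tilde\chi$ in homology. So it suffices to prove two statements:
\begin{itemize}
\item[(A)] $\Phi(\tau a)=\Phi(a)$ for $a\in H_e(P_\alpha\otimes P_\beta)$;
\item[(B)] $\Phi(a)=0$ for $a\in H_e(P_\alpha\otimes P_\alpha)$ with $\tau a=-a$.
\end{itemize}

The homology of $P_\alpha\otimes P_\beta$ is generated by $x_\alpha x_\beta$ and, when both factors lie in $P$, a Tor class $\theta$ one degree higher. For $x_\alpha x_\beta$ statement (A) is clear, and $x_\alpha^2$ has even degree. So we may assume that $|\theta|=e$. If $r_\alpha<r_\beta$, let $P'$ be the complex with $\partial y'=2^{r_\beta}x'$ and $|x'|=|x_\alpha|$. The chain map $x'\mapsto x_\alpha$, $y'\mapsto 2^{r_\beta-r_\alpha}y_\alpha$ carries the Tor class of $P'\otimes P_\beta$ to $\theta$. By naturality and symmetry we may therefore assume $r_\alpha=r_\beta=r$.

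Both factors are now shifts of the complex $P_0$ given by $2^r\colon R\to R$ in degrees $1$ and $0$. The complex $P_0^{\otimes k}$ is an exterior algebra on generators $\epsilon_i$, $i\in\Z/k$, with $\partial\epsilon_i=2^r$, and $\tau$ shifts the indices. Its cycles form the exterior algebra on the differences $\eta_i=\epsilon_i-\epsilon_{i+1}$, subject to the one relation $\sum\eta_i=0$. Its boundaries are $2^r$ times its cycles.

Encode a monomial in the $\eta_i$ as a word of length $k$ in an even letter $z$ and an odd letter $z'$, placing $z'$ in position $i$ when $\eta_i$ occurs. The shift of indices becomes the rotation of words. Left multiplication by $\sum\eta_i$ becomes the odd derivation $\nabla$ with $\nabla z=z'$ and $\nabla z'=0$. Thus, compatibly with $\tau$,
$$
H_*(P_0^{\otimes k})\cong R\{z,z'\}^{\otimes k}/(\im\nabla,\,2^r).
$$
Take $k=2j$. Up to sign, $\theta^j$ corresponds to $\eta_1\eta_3\cdots\eta_{2j-1}$, that is, to $(z'z)^j$, and $\tau((\tau\theta)^j)$ corresponds to $(zz')^j$.

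Since $|x_\alpha|+|x_\beta|=e-1$ is even, the shifts do not alter the action of $\tau^2$. Apply Lemma~\ref{LOdd}(ii) to the algebra of words of even length in $z$ and $z'$, whose commutators lie in $\im(1-\tau^2)$. Modulo this image,
$$
(z'z)^j+(zz')^j\equiv(\nabla(z^2))^j\in\im\nabla.
$$
This proves (A).

For (B), suppose first that $|x_\alpha|$ is odd and $r\geq 2$. Then $\tau\theta=\theta$, so $2a=0$ in a cyclic group of order $2^r$. Hence $a$ is divisible by $2$, and $\Phi(a)=0$. In the remaining cases the shifts do not alter the action of $\tau$ on homology. The formal sum $\omega=\sum_{i\geq 0}z^iz'$ satisfies $\nabla\omega=\omega^2$. Since $j$ is even, $\nabla(\omega^{j-1})=\omega^j$. Discard the words of length greater than $2j$. Then Lemma~\ref{LOdd}(ii) gives $[\omega^j]=\sum_i[(z^iz')^j]$, and the part of length $2j$ shows that $(zz')^j\in\im\nabla+\im(1-\tau)$. This proves (B).
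\end{proof}

We can now prove the theorem. By Proposition~\ref{PKoszul} and Lemma~\ref{LKernel} there is a long exact sequence
$$
\cdots\longrightarrow\mc T_q\longrightarrow H_q(\mc LM)
\stackrel{\pi_*}{\longrightarrow}\mc Q_q\oplus\mc W_q\oplus\mc Z_q
\longrightarrow\mc T_{q-1}\longrightarrow\cdots.
$$
As $\mc T_*$ is finite in each degree, $H_q(\mc LM)$ has rank $b_q$ by Propositions~\ref{PWZ} and~\ref{PQ}.

We claim that $\pi_*$ is onto in all degrees other than $e+1$. Since $T$ is a sub-dga of $\tilde{\mc A}$, every class coming from $\mc C(T)$ is in the image, and this includes all of $\mc Q$.

Represent a class in $\mc W_{q+1}$, $q\neq e$, by a cycle $s\xi-ty$ as in~(\ref{ECycle}). Then $[\chi y]\in\ker\phi$. Suppose first that $[\chi y]=0$ in $S_\natural$, so that $\chi y=(1-\tau)x$ in $\bar S$. By~(\ref{ENatural}), $s(\xi-\psi x)$ is a cycle of $\mc C(T)$. It represents the given class, because $\psi x$ maps into $\im\delta_2$ by Lemma~\ref{LPsi} and~(\ref{EChi}).

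Otherwise we are in case (iv) of Proposition~\ref{PQ}, and $[\chi y]=[\chi^j]$ with $j=2^\ell$. By Lemma~\ref{LVanish}, $\tilde\chi^j=D\zeta$ with $\zeta\in\mc C(\tilde T)$. The cycle $\zeta-t\tilde\chi^{j-1}$ projects to the sum of an element of $T$ and a cycle $s\xi'-t\chi^{j-1}$. Subtracting the latter returns us to the previous case. Finally, Proposition~\ref{PModel}(iii) gives a class in the image whose component in $\mc Z$ is $-\kappa$. This proves the claim.

Since $\mc W$ and $\mc Z$ are free, we obtain for every $q\neq e$ an exact sequence
\begin{equation}\label{ETorsion}
0\longrightarrow\mc T_q\longrightarrow\Tors H_q(\mc LM)
\longrightarrow\Tors\mc Q_q\longrightarrow 0.
\end{equation}
By Proposition~\ref{PQ}, $T_{\natural,q}\to J_q$ has a section. So $J_q\to\mc Q_q$ lifts to a homomorphism $J_q\to H_q(\mc LM)$. In cases (i) and (iv) of that proposition this splits~(\ref{ETorsion}), and we get the stated groups. (In case (iv), $M$ is even, and $g_q=f_e\geq 0$ because $T_{\natural,e}$ has positive rank.)

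Consider case (iii), and put $j=p^\ell$. Here $\mc Q_q=J_q/(p\rho_\ell+[w^{2j}])$. Its torsion is the direct sum of the cyclic group generated by $\rho_\ell$ and a subgroup of $\Tors J_q$, and the latter lifts isomorphically to $H_q(\mc LM)$. Explicitly,
$$
\Tors\mc Q_q\cong
\begin{cases}
\Z/p\oplus(R/2)^{g_q}&\text{if }w=0,\\
\Z/4\oplus(\Z/2)^{g_q-1}&\text{if }w\neq 0.
\end{cases}
$$
By Lemma~\ref{LWu}, $\tilde\chi^j=\tilde w^{2j}+p\tilde\rho$ in $H_q(\mc C(\tilde T))$. Since $\mc C(T)$ is a direct summand of $\mc C(\tilde T)$, we may choose $\tilde\rho$ with component $\rho_\ell$ in it. As $\tilde\chi^j$ is a boundary in $\tilde{\mc A}$, we obtain a lift of $\rho_\ell$ satisfying
$$
p\tilde\rho=-\tilde w^{2j}\quad\text{in }H_q(\mc LM).
$$
There are three possibilities.

If $\tilde w=0$, then $p\tilde\rho=0$ and~(\ref{ETorsion}) splits. This gives part (i) of the theorem.

If $w\neq 0$, then $4\tilde\rho=0$ and~(\ref{ETorsion}) again splits. This gives part (ii).

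If $w=0$ but $\tilde w\neq 0$, then $p=2$ and $\tilde w\in P$. The class of $\tilde w^{2j}$ lies in $\mc T_q$ and is killed by $2$. It is not divisible by $2$, since $F^{\ell+1}[\tilde w]$ is nonzero in $T(P\otimes U)_\natural/2$. So it generates a summand $\Z/2$ of $\mc T_q$, which $\tilde\rho$ enlarges to $\Z/4$. This gives part (ii) once more.

It remains to treat $q=e$. In degrees at most $e+1$, the complexes $\mc C(\tilde{\mc A})$ and $\mc C(\tilde T)$ differ only by the generator $t$. Hence $H_e(\mc LM)$ is the quotient of $H_e(\mc L(M-*))$ by the class of $\tilde\chi$, which represents the adjoint of the attaching map. In these degrees $\mc C(\tilde T)=\mc C(T)\oplus\ker\pi$, so
$$
H_e(\mc L(M-*))\cong T_{\natural,e}\oplus R^{f_{e-1}}\oplus\mc T_e\cong G_e.
$$
The cycle $2\tilde\chi$ is homologous to $(1+\tau)\tilde\chi$, which is a boundary. If $M$ is odd and $p=2$, then $\tilde\chi$ is nonzero in homology modulo $2$, so it generates a summand $\Z/2$. If $M$ is even and $P=0$, its class is $[w^2]=0$. This proves part (iii).\qed

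\section{Proofs of Theorems~\ref{TSmall}, \ref{TField} and~\ref{TBV}}

\begin{proof}[Proof of Theorem~\ref{TSmall}]
The dga $\mc A$ depends only on $n$ and on the intersection form up to sign. If $m=1$ the form is $(\pm1)$, so $n\in\{2,4,8\}$ by~\cite{Adams}, and (iii) follows. An even or skew-symmetric unimodular form of rank $2$ is that of $S^n\times S^n$, which gives (i).

In (ii), $n$ is even, and we may take $\chi=x^2-\nu y^2$ with $\nu=\pm1$. Over $\mathbb C$ the form becomes that of $S^n\times S^n$, which gives the Betti numbers. The elements $c=x^2$ and $c'=xy+yx$ are central in $U$. The elements $1,x,y,xy$ span $U$ over $\Gamma=\Z[c,c']$, and by comparison of Hilbert series they form a basis. The maps $\delta_1$ and $\delta_2$ are $\Gamma$-linear, and
\begin{gather*}
[x,x]=2c,\qquad [x,y]=c',\qquad [y,y]=2\nu c,\\
[x,xy]=2cy-c'x,\qquad [y,xy]=c'y-2\nu cx.
\end{gather*}
Both $c'$ and $(c')^2-4\nu c^2$ are nonzero modulo every prime. It follows that $\delta_2$, which kills $\kappa\otimes\Gamma$, is injective modulo every prime on $\kappa\otimes\Gamma\{x,y,xy\}$. So $\coker\delta_2$ is free, and hence so is $\mc W$. Also $\mc Z$ is free. In the same way $[x,xy]$ and $[y,xy]$ are $\Gamma$-independent modulo every prime, so the quotient of $\Gamma\{x,y\}$ by them is torsion-free. The torsion of $\mc Q$ is therefore that of $\Gamma/(2c,c')$, which is one $\Z/2$ for each $c^k$ with $k\geq 1$.

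Together with Theorem~\ref{TMain}, this shows that rank and parity determine $H_*(\mc LM)$. Conversely, $H_{n-1}(\mc LM)\cong\Z^m$. Both parities can occur only when $n$ is even and $m\geq 2$. In that case the torsion of $H_{2n-2}(\mc LM)$ is $(\Z/2)^m$ for even $M$, and $(\Z/2)^{m-1}$ for odd $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TField}]
We may assume that $\Bbbk$ is a prime field, and define $V$ and $\chi$ over $\Bbbk$. By Section~\ref{SBased}, $H_*(\mc LM;\Bbbk)\cong\mc Q\oplus\mc W\oplus\mc Z$. By~(\ref{ECount}) and~(\ref{EDifference}),
$$
\dim\mc Q_q=h_q+\dim(\ker\phi)_q\qquad(q\geq 1).
$$
The class $\phi[\chi]=\sum c_{ii}[u_i^2]$ is nonzero exactly when $p=2$ and $M$ is odd. So Lemma~\ref{LDescent} shows that $\ker\phi$ has Hilbert series $\Theta$. By Proposition~\ref{PWZ}, the series of $\mc W\oplus\mc Z$ is $z\,\mc Q_{>0}(z)+z^{d-1}+z^d$, and the formula follows.
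\end{proof}

\begin{proof}[Proof of Theorem~\ref{TBV}]
The isomorphism and the representatives $\xi$ are provided by Propositions~\ref{PModel} and~\ref{PKoszul}, and $\Delta$ is induced by $B$. On $\mc Q$ we have $B1=0$ and $By=sNy$.

On $\mc W$ we have $B(s\xi-ty)=-sN(ty)$. Every term of $N(ty)$ other than $ty$ has the letter $t$ in a position other than the first, so it maps to zero in~(\ref{EComplex}). The remaining term $-s(ty)$ maps to $\kappa\otimes y$.

Finally, grade $\mc C(\mc A)$ by the total number of occurrences of $s$ and $t$. Then $D$ lowers this number by one and $B$ raises it by one. The summands $\mc Q$, $\mc W$ and $\mc Z$ lie in gradings $0$, $1$ and $2$, so $\Delta(\mc Z)=0$.
\end{proof}

\end{document}
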